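\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathbb{R}^d_+}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}_+}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Sobolev norms for Hardy operators via barriers]{A barrier proof of the equivalence of Sobolev norms for Hardy operators in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bui and Merz which compares the homogeneous $L^p$-Sobolev norms of the ordinary or fractional Laplacian in a half-space with those obtained after adding a Hardy potential. The proof uses no heat kernel bounds, square functions, or singular integral theory. One explicit barrier controls the action of the resolvent on powers of the distance to the boundary, and one Schur test then yields both the generalized and the reversed Hardy inequality. The argument also covers the attractive couplings in the fractional case, up to and including the critical one, for which the result was conditional on a heat kernel bound.
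\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting and main result}

Let $d\ge1$, $\alpha\in(0,2]$, and $\Hs=\R^{d-1}\times(0,\infty)$. This paper is about the Hardy operators
\[
  L_\lambda=(-\Delta)^{\alpha/2}_{\Hs}+\lambda x_d^{-\alpha}\qquad\text{in } L^2(\Hs).
\]
They commute with complex conjugation, so we work with real-valued functions. To define them, put
\[
  \cE_\lambda(u,v):=\frac{\cA(d,-\alpha)}2\iint_{\Hs\times\Hs}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{d+\alpha}}\,dx\,dy+\lambda\int_{\Hs}\frac{uv}{x_d^{\alpha}}\,dx
\]
for $\alpha<2$, where $\cA(d,-\alpha)=\alpha2^{\alpha-1}\pi^{-d/2}\Gamma(\frac{d+\alpha}2)/\Gamma(1-\frac\alpha2)$. For $\alpha=2$ the first term is replaced by $\int_{\Hs}\nabla u\cdot\nabla v\,dx$.

The coupling constant is parameterized as in \cite{FM23,BM23}. If $\alpha=2$, let $M:=\infty$ and $C(\rho):=\rho(\rho-1)$ for $\rho\in\R$. If $\alpha<2$, let $M:=\alpha$ and
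\[
  C(\rho):=\frac1\pi\Big(\Gamma(\alpha)\sin\frac{\pi\alpha}2+\Gamma(1+\rho)\Gamma(\alpha-\rho)\sin\frac{\pi(2\rho-\alpha)}2\Big),\qquad -1<\rho<\alpha.
\]
This function is continuous, satisfies $C(\rho)=C(\alpha-1-\rho)$ and $C(0)=0$, and increases strictly to $+\infty$ on $[\frac{\alpha-1}2,M)$; see \cite[Appendix~A]{FM23}. Hence each $\lambda\ge\lambda_*:=C(\frac{\alpha-1}2)$ determines a unique
\begin{equation}\label{eq:sigma}
  \sigma_\lambda\in\big[\tfrac{\alpha-1}2,M\big)\qquad\text{with}\qquad C(\sigma_\lambda)=\lambda .
\end{equation}
We have $\sigma_0=(\alpha-1)_+$, and $\lambda_*=-1/4$ if $\alpha=2$.

The sharp Hardy inequality, due to Bogdan and Dyda \cite{BD11} for $\alpha<2$, says that $\cE_{\lambda_*}(u,u)\ge0$ for $u\in C^1_c(\Hs)$. For $\lambda\ge\lambda_*$, the operator $L_\lambda$ is the nonnegative self-adjoint operator associated with the closure of $\cE_\lambda$ on $C_c^1(\Hs)$. Its powers are given by the spectral theorem.

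We write $\|\cdot\|_p$ for the norm of $L^p(\Hs)$, and integrals without a domain are over $\Hs$. The constants hidden in $\lesssim$ and $\simeq$ may depend on $d$, $\alpha$, the coupling constants, and the exponents involved. Our main result reads as follows.

\begin{thm}\label{thm:main}
Let $\alpha\in(0,2]$, $\lambda,\mu\ge\lambda_*$, $s\in(0,2]$, and $p\in[1,\infty]$. Assume that
\begin{equation}\label{eq:prange}
  -\min\{\sigma_\lambda,\sigma_\mu\}<\frac1p<1+\min\{\sigma_\lambda,\sigma_\mu\}.
\end{equation}
If $1/p>\frac{\alpha s}2-\sigma_\lambda$, then
\[
  \|L_\mu^{s/2}u\|_p\lesssim\|L_\lambda^{s/2}u\|_p\qquad\text{for all } u\in C_c^\infty(\Hs).
\]
\end{thm}

The main theorem of Bui and Merz \cite[Theorem~1.1]{BM23} is the following special case. It is stated there under the additional assumption $s<2d/\alpha$.

\begin{cor}\label{cor:BM}
Let $p\in(1,\infty)$ and $s\in(0,2]$. Suppose that $\alpha\in(0,2)$ and $\lambda\ge0$, or that $\alpha=2$ and $\lambda\ge-1/4$. Then the following hold for all $u\in C_c^\infty(\Hs)$.
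\begin{enumerate}
\item[(a)] If $1/p>\frac{\alpha s}2-\sigma_\lambda$, then $\|L_0^{s/2}u\|_p\lesssim\|L_\lambda^{s/2}u\|_p$.
\item[(b)] If $1/p>\frac{\alpha s}2-(\alpha-1)_+$, then $\|L_\lambda^{s/2}u\|_p\lesssim\|L_0^{s/2}u\|_p$.
\end{enumerate}
When both conditions are satisfied, the two norms are equivalent.
\end{cor}

\subsection{Comments on Theorem~\ref{thm:main}}

\noindent(1)
Results of this type originate in the work of Killip, Visan, and Zhang \cite{KVZ16} on exterior domains and of Killip, Miao, Visan, Zhang, and Zheng \cite{KMVZZ18} on inverse-square potentials. Fractional operators with a point singularity were treated by Frank, Merz, and Siedentop \cite{FMS21} in $L^2$, and by Merz \cite{Mer21} and Bui and D'Ancona \cite{BD23} in $L^p$. In the half-space, the case $p=2$ is due to Frank and Merz \cite{FM23} and the case $1<p<\infty$ to Bui and Merz \cite{BM23}.

The proof in \cite{BM23} starts from sharp heat kernel bounds, due to Cho, Kim, Song, and Vondra\v cek \cite{CKSV20} for $\alpha<2$ and $\lambda>0$. It proceeds through complex-time kernel bounds, square function estimates, and bounds for Riesz kernels and for differences of kernels. None of these is used here. Apart from the facts recalled above, we need one formula for $L_\lambda$, namely its action \eqref{eq:power} on powers of $x_d$. We do not reprove the square function estimates or the density theorem of \cite{BM23}, which are of interest in their own right.

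\medskip\noindent(2)
For $\alpha<2$ and $\lambda\in[\lambda_*,0)$, the comparison of $L_\lambda$ with $L_0$ is stated in \cite[Remark~1.3]{BM23} conditionally on a heat kernel bound, which Jakubowski and Maciocha \cite{JM25} proved for $d=1$. Theorem~\ref{thm:main} gives this comparison unconditionally in every dimension. If $\sigma_\lambda,\sigma_\mu>0$, then \eqref{eq:prange} also admits $p=1$ and $p=\infty$.

\medskip\noindent(3)
Several ideas in the proof are borrowed. The reduction to a generalized and a reversed Hardy inequality, and the use of Schur tests with power weights, come from \cite{KVZ16,KMVZZ18,FMS21,FM23,BM23}. Barriers built from powers of the distance to the boundary are a familiar tool, see, e.g., \cite{BBC03,CKSV20}. Such powers, and other supersolutions, were used for weighted $L^p$ estimates of the operator itself ($s=2$) by Davies and Hinz \cite{DH98} and by Dong and Ryu \cite{DR23}. Comparing fractional powers through Balakrishnan's formula \cite{Bal60} and the resolvent identity is classical. Lemmas~\ref{lem:comparison}, \ref{lem:schur}, and~\ref{lem:resolvent} are standard as well, and we include their short proofs. What we add is the observation that the estimate \eqref{eq:key} below suffices for both Hardy inequalities, and that the barrier \eqref{eq:v} proves it for all $\lambda\ge\lambda_*$ at once.

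\subsection{Layout of the proof of Theorem~\ref{thm:main}}

Both $L_\lambda^{-s/2}$ and, up to a sign, $L_\mu^{s/2}-L_\lambda^{s/2}$ preserve positivity. There is thus no cancellation to exploit, and it suffices to test these operators on powers of $x_d$.

\subsubsection{The resolvent on powers}
For $t>0$ and $\lambda\ge\lambda_*$ let
\[
  R^\lambda_t:=(t+L_\lambda)^{-1},\qquad I_\lambda:=(-1-\sigma_\lambda,\sigma_\lambda).
\]
The interval $I_\lambda$ has length $1+2\sigma_\lambda\ge\alpha$ and is invariant under $\gamma\mapsto-1-\gamma$. We will see in Subsection~\ref{ss:comparison} that $R_t^\lambda$ preserves positivity and therefore acts on all nonnegative measurable functions.

\begin{thm}\label{thm:key}
Let $\lambda\ge\lambda_*$ and $\gamma,\delta\in I_\lambda$ with $0\le\delta-\gamma<\alpha$. Then, uniformly in $t>0$,
\begin{equation}\label{eq:key}
  R^\lambda_t\,x_d^\gamma\lesssim t^{-1+(\delta-\gamma)/\alpha}\,x_d^\delta\qquad\text{a.e.\ in }\Hs.
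\end{equation}
\end{thm}

\subsubsection{Reversed and generalized Hardy inequalities}
From \eqref{eq:key} we deduce the next two results. They correspond to \cite[Theorems~5 and~3]{FM23} and \cite[Theorems~1.6 and~1.8]{BM23}.

\begin{thm}[Reversed Hardy inequality]\label{thm:reversed}
Let $\lambda,\mu\ge\lambda_*$, $s\in(0,2]$, and $p\in[1,\infty]$. If $\frac{\alpha s}2-\frac1p\in I_\lambda$ and $-\frac1p\in I_\mu$, then
\[
  \|(L_\mu^{s/2}-L_\lambda^{s/2})u\|_p\lesssim\|x_d^{-\alpha s/2}u\|_p\qquad\text{for all } u\in C_c^\infty(\Hs).
\]
\end{thm}

\begin{thm}[Generalized Hardy inequality]\label{thm:hardy}
Let $\lambda\ge\lambda_*$, $s\in(0,2]$, and $p\in[1,\infty]$. If $\frac{\alpha s}2-\frac1p\in I_\lambda$ and $-\frac1p\in I_\lambda$, then
\[
  \|x_d^{-\alpha s/2}u\|_p\lesssim\|L_\lambda^{s/2}u\|_p\qquad\text{for all } u\in C_c^\infty(\Hs).
\]
\end{thm}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:BM}}

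\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition \eqref{eq:prange} says that $-1/p\in I_\lambda\cap I_\mu$. Since $-1/p<\alpha s/2-1/p<\sigma_\lambda$, also $\alpha s/2-1/p\in I_\lambda$. Theorems~\ref{thm:reversed} and~\ref{thm:hardy} give
\[
  \|L_\mu^{s/2}u\|_p\lesssim\|L_\lambda^{s/2}u\|_p+\|x_d^{-\alpha s/2}u\|_p\lesssim\|L_\lambda^{s/2}u\|_p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BM}]
Here $\sigma_\lambda\ge0$ and $\sigma_0=(\alpha-1)_+\ge0$, so \eqref{eq:prange} holds for every $p\in(1,\infty)$. Apply Theorem~\ref{thm:main} to the pair of couplings $(\lambda,0)$ for (a), and to $(0,\lambda)$ for (b).
\end{proof}

\subsection*{Organization}
Section~\ref{s:resolvent} contains the proof of Theorem~\ref{thm:key} and a weighted $L^p$ bound that follows from it. This bound is applied in Section~\ref{s:reversed} to prove Theorem~\ref{thm:reversed} and in Section~\ref{s:hardy} to prove Theorem~\ref{thm:hardy}.

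\section{Estimates involving the resolvent of $L_\lambda$}\label{s:resolvent}

\subsection{A comparison principle}\label{ss:comparison}

By mollification, $C_c^\infty(\Hs)$ is a form core for $L_\lambda$. For the same reason, Lipschitz functions with compact support in $\Hs$ lie in the form domain, and the closed form is given on them by the integrals defining $\cE_\lambda$. We keep the symbol $\cE_\lambda$ for the closed form. When $t>0$ is fixed, we abbreviate
\[
  q_\lambda(u,v):=\cE_\lambda(u,v)+t\int uv,\qquad q_\lambda[u]:=q_\lambda(u,u).
\]

Call $w\in C^2(\Hs)$ \emph{admissible} if $\alpha=2$ or $\int|w(y)|(1+|y|)^{-d-\alpha}dy<\infty$. For such $w$ let $\cL_\lambda w:=\cL_0w+\lambda x_d^{-\alpha}w$, where $\cL_0w:=-\Delta w$ if $\alpha=2$, and otherwise
\[
  \cL_0w(x):=\cA(d,-\alpha)\lim_{\varepsilon\to0}\int_{\{y\in\Hs:\,|x-y|>\varepsilon\}}\frac{w(x)-w(y)}{|x-y|^{d+\alpha}}\,dy .
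\]
By Taylor's formula, the limit exists locally uniformly. If $\eta$ is Lipschitz with compact support in $\Hs$, then the integrals defining $\cE_\lambda(w,\eta)$ converge absolutely and
\begin{equation}\label{eq:green}
  \cE_\lambda(w,\eta)=\int\eta\,\cL_\lambda w .
\end{equation}
For $\alpha=2$ this is an integration by parts. For $\alpha<2$, restrict the double integral to $|x-y|>\varepsilon$, use the symmetry in $x$ and $y$, and let $\varepsilon\to0$. If $u\in C_c^\infty(\Hs)$, then $\cL_\lambda u=O((1+|x|)^{-d-\alpha})$, so \eqref{eq:green} shows that $u\in\dom L_\lambda$ and $L_\lambda u=\cL_\lambda u$.

The following weak maximum principle is proved by Stampacchia's truncation method.

\begin{lem}\label{lem:comparison}
Let $\lambda\ge\lambda_*$, $t>0$, and $f\in L^2(\Hs)$. If $w\ge0$ is admissible and $f\le(t+\cL_\lambda)w$, then $R^\lambda_tf\le w$.
\end{lem}

\begin{proof}
Let $u=R_t^\lambda f$ and choose $\phi_n\in C_c^\infty(\Hs)$ with $q_\lambda[\phi_n-u]\to0$. Since $w\ge0$, the function $\eta_n:=(\phi_n-w)_+$ is Lipschitz with compact support. We have $q_\lambda[\eta_n]\le q_\lambda(\phi_n-w,\eta_n)$. Indeed, the local terms on the two sides agree, and for the double integral we use $(a_+-b_+)^2\le(a-b)(a_+-b_+)$. Moreover, \eqref{eq:green} gives $q_\lambda(w,\eta_n)\ge\int f\eta_n=q_\lambda(u,\eta_n)$. Hence
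\[
  q_\lambda[\eta_n]\le q_\lambda(\phi_n-u,\eta_n)\le q_\lambda[\phi_n-u]^{1/2}\,q_\lambda[\eta_n]^{1/2}.
\]
Thus $t\|\eta_n\|_2^2\le q_\lambda[\eta_n]\to0$. As $\eta_n\to(u-w)_+$ in $L^2$, we get $u\le w$.
\end{proof}

Taking $w=0$ shows that $R_t^\lambda$ preserves positivity. Let $\cM$ be the set of measurable functions $\Hs\to[0,\infty]$, modulo null sets. For $f\in\cM$ we define $R^\lambda_tf$ as the increasing limit of $R^\lambda_tf_n$, where $0\le f_n\in L^2$ and $f_n\uparrow f$. By self-adjointness and monotone convergence, the limit does not depend on the sequence, and
\begin{equation}\label{eq:symmetry}
  \int g\,R^\lambda_tf=\int f\,R^\lambda_tg\qquad\text{for all } f,g\in\cM.
\end{equation}

\subsection{Pointwise estimates}

We use the identity
\begin{equation}\label{eq:power}
  \cL_\lambda x_d^\rho=(\lambda-C(\rho))\,x_d^{\rho-\alpha}.
\end{equation}
For $\alpha=2$ it clearly holds for all $\rho\in\R$. For $\alpha<2$ it holds for $-1<\rho<\alpha$ by the computation in \cite[(5.4)--(5.5)]{BBC03}; see also the proof of \cite[Theorem~1]{BD11}, and \cite[Appendix~A]{FM23} for the above form of the constant.

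We identify functions of $x_d$ with functions of $r\in(0,\infty)$. For these and $\alpha<2$, integrating out the tangential variables gives
\begin{equation}\label{eq:1d}
  \cL_0w(r)=\cA(1,-\alpha)\ \mathrm{p.v.}\!\int_0^\infty\frac{w(r)-w(y)}{|r-y|^{1+\alpha}}\,dy .
\end{equation}
(To apply Fubini's theorem, first subtract from the numerator the odd term $w'(x_d)(x_d-y_d)$ on the strip $|x_d-y_d|<x_d/2$.)

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Write $\sigma=\sigma_\lambda$. We will find an admissible function $w=w(r)>0$ and a number $t_0>0$ such that
\begin{equation}\label{eq:barrier}
  w\lesssim r^\delta\qquad\text{and}\qquad(t_0+\cL_\lambda)w\ge r^\gamma\qquad\text{on }(0,\infty).
\end{equation}

\smallskip
\emph{Step 1. The barrier.}
The numbers $\delta$ and $\alpha-1-\sigma$ are at most $\sigma<M$. They are also smaller than $\gamma+\alpha$, the latter because $\gamma\in I_\lambda$. So we can fix $\rho\ne\sigma$ with
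\[
  \max\{\delta,\alpha-1-\sigma\}<\rho<\min\{\gamma+\alpha,M\}.
\]
If $\alpha<2$, then $\sigma<\alpha$, and therefore $\rho,\sigma\in(-1,\alpha)$ and $\gamma\in(-1-\alpha,\alpha)$. The function
\begin{equation}\label{eq:v}
  v(r):=\frac{r^\rho-r^\sigma}{\sigma-\rho}
\end{equation}
is positive on $(0,1)$, and by \eqref{eq:sigma} and \eqref{eq:power},
\[
  \cL_\lambda v=c\,r^{\rho-\alpha}\qquad\text{with}\qquad c=\frac{C(\sigma)-C(\rho)}{\sigma-\rho}.
\]
Here $c>0$, since $C<C(\sigma)$ on $(\alpha-1-\sigma,\sigma)$ and $C>C(\sigma)$ on $(\sigma,M)$.

Let $w$ be any smooth positive function on $(0,\infty)$ with $w=v$ on $(0,\frac12]$ and $w=r^\gamma$ on $[1,\infty)$. It is admissible, and $w\lesssim r^\delta$ because $\gamma\le\delta<\min\{\rho,\sigma\}$.

\smallskip
\emph{Step 2. Near the boundary.}
Let $r\le\frac14$. If $\alpha=2$, then $\cL_\lambda(w-v)(r)=0$. If $\alpha<2$, then \eqref{eq:1d} gives
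\[
  |\cL_\lambda(w-v)(r)|\lesssim\int_{1/2}^\infty\frac{|w(y)-v(y)|}{y^{1+\alpha}}\,dy<\infty,
\]
whereas $r^{\rho-\alpha}\to\infty$ as $r\to0$. In both cases $\cL_\lambda w=(c+o(1))r^{\rho-\alpha}$ as $r\to0$. Since $\rho-\alpha<\gamma$, there is $r_0>0$ with $\cL_\lambda w\ge r^\gamma$ on $(0,r_0]$.

\smallskip
\emph{Step 3. Away from the boundary.}
On $[r_0/2,\infty)$ we have $w\simeq r^\gamma$ and $|w''|\lesssim r^{\gamma-2}$. We claim that $|\cL_\lambda w|\lesssim r^\gamma$ on $[r_0,\infty)$. This is clear for the potential term, and for $\cL_0w$ if $\alpha=2$. If $\alpha<2$, we split \eqref{eq:1d} at $y=r/2$ and $y=3r/2$ and use Taylor's formula in the middle part. This gives
\[
  |\cL_0w(r)|\lesssim r^{\gamma-2}\int_0^{r/2}h^{1-\alpha}\,dh+\frac{w(r)}{r^{\alpha}}+\int_{3r/2}^\infty y^{\gamma-1-\alpha}\,dy+\frac1{r^{1+\alpha}}\int_0^rw(y)\,dy .
\]
The first three terms are $\lesssim r^{\gamma-\alpha}\lesssim r^\gamma$. Since $w$ is integrable at $0$ and $1+\gamma+\alpha>0$, we also have
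\[
  \int_0^rw(y)\,dy\lesssim1+\int_{r_0}^ry^{\gamma+\alpha}\,dy\lesssim r^{1+\gamma+\alpha}.
\]
This proves the claim. Hence $(t_0+\cL_\lambda)w\ge r^\gamma$ on $[r_0,\infty)$ for large $t_0$, which together with Step~2 gives \eqref{eq:barrier}.

\smallskip
\emph{Step 4. Comparison and scaling.}
We apply Lemma~\ref{lem:comparison} to functions $0\le f_n\in L^2$ with $f_n\uparrow x_d^\gamma$ and obtain $R^\lambda_{t_0}x_d^\gamma\le w\lesssim x_d^\delta$. For general $t$, let $a=(t/t_0)^{1/\alpha}$ and $U_af(x):=f(ax)$. The homogeneity of $\cE_\lambda$ gives $R_t^\lambda U_a=a^{-\alpha}U_aR^\lambda_{t_0}$. Therefore
\[
  R^\lambda_tx_d^\gamma=a^{-\gamma-\alpha}\,U_aR^\lambda_{t_0}x_d^\gamma\lesssim a^{\delta-\gamma-\alpha}x_d^\delta,
\]
which is \eqref{eq:key}.
\end{proof}

\subsection{Weighted $L^p$ estimates}

We use the Schur test in a form that does not refer to integral kernels; cf.\ \cite{HS90}.

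\begin{lem}\label{lem:schur}
Let $T,T':\cM\to\cM$ satisfy $\int g\,Tf=\int f\,T'g$ for all $f,g\in\cM$. Suppose that $Tx_d^\gamma\le Ax_d^\delta$ and $T'x_d^{-1-\delta}\le Ax_d^{-1-\gamma}$ for some $\gamma,\delta\in\R$ and $A>0$. Then
\[
  \|x_d^{-\delta-1/p}\,Tf\|_p\le A\,\|x_d^{-\gamma-1/p}f\|_p\qquad\text{for all } f\in\cM,\ p\in[1,\infty].
\]
\end{lem}

\begin{proof}
The duality relation implies that $T$ is additive, positively homogeneous, and order preserving. This settles the case $p=\infty$. For $p<\infty$ let $F=f^px_d^{\gamma(1-p)}$. Then
\[
  (Tf)^p\le(Ax_d^\delta)^{p-1}\,TF .
\]
This is trivial for $p=1$. For $p>1$, apply $T$ to Young's inequality $f\le\frac1p\tau^{1-p}F+\frac{p-1}p\tau x_d^\gamma$ and take the infimum over rational $\tau>0$. Consequently,
\[
  \int x_d^{-1-\delta p}(Tf)^p\le A^{p-1}\int x_d^{-1-\delta}\,TF=A^{p-1}\int F\,T'x_d^{-1-\delta}\le A^p\int x_d^{-1-\gamma p}f^p.\qedhere
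\]
\end{proof}

Both Hardy inequalities will be special cases of the next estimate.

\begin{prop}\label{prop:K}
Let $\lambda,\mu\ge\lambda_*$, $\kappa\in(0,1]$, and $0\le b<1+\sigma_\lambda+\sigma_\mu$. For $f\in\cM$ put
\begin{equation}\label{eq:K}
  Kf:=\int_0^\infty t^{1-\kappa}\,R^\mu_t\big(x_d^{-b}R^\lambda_tf\big)\,dt .
\end{equation}
If $\gamma\in I_\lambda$ and $\delta:=\gamma+\alpha\kappa-b\in I_\mu$, then
\[
  \|x_d^{-\delta-1/p}\,Kf\|_p\lesssim\|x_d^{-\gamma-1/p}f\|_p\qquad\text{for all } f\in\cM,\ p\in[1,\infty].
\]
\end{prop}

Truncating $f$ and $x_d^{-b}$ exhibits the integrand in \eqref{eq:K} as an increasing limit of continuous $L^2$-valued functions of $t$. It thus has a version that is measurable in $(t,x)$, and Tonelli's theorem applies.

\begin{proof}
The three open intervals $(\gamma,\delta+b)$, $I_\lambda$, and $I_\mu+b$ intersect pairwise, because $\gamma\in I_\lambda$, $\delta+b\in I_\mu+b$, and $0\le b<1+\sigma_\lambda+\sigma_\mu$. Hence they have a common point $\rho$. The numbers $\rho-\gamma$ and $\delta-(\rho-b)$ are positive with sum $\alpha\kappa$, so both lie in $(0,\alpha)$. For small fixed $\varepsilon>0$, Theorem~\ref{thm:key} therefore applies to $R_t^\lambda$ with the exponents $(\gamma,\rho)$ and to $R_t^\mu$ with the exponents $(\rho-b,\delta\pm\alpha\varepsilon)$. For either sign we get
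\[
  R^\mu_t\big(x_d^{-b}R^\lambda_tx_d^\gamma\big)\lesssim t^{-1+(\rho-\gamma)/\alpha}\,R_t^\mu x_d^{\rho-b}\lesssim t^{\kappa-2}\,(tx_d^\alpha)^{\pm\varepsilon}\,x_d^\delta .
\]
It follows that
\[
  Kx_d^\gamma\lesssim x_d^\delta\int_0^\infty\min\big\{(tx_d^\alpha)^\varepsilon,(tx_d^\alpha)^{-\varepsilon}\big\}\,\frac{dt}t=\frac2\varepsilon\,x_d^\delta .
\]
Let $K'$ be defined like $K$, with $\lambda$ and $\mu$ interchanged. Then $\int g\,Kf=\int f\,K'g$ by \eqref{eq:symmetry}. Since $-1-\delta\in I_\mu$ and $(-1-\delta)+\alpha\kappa-b=-1-\gamma\in I_\lambda$, the bound just proved also gives $K'x_d^{-1-\delta}\lesssim x_d^{-1-\gamma}$. Now apply Lemma~\ref{lem:schur}.
\end{proof}

\section{Proof of the reversed Hardy inequality (Theorem~\ref{thm:reversed})}\label{s:reversed}

We first verify the resolvent identity. At the critical coupling, where the form domain changes, we use a simple case of monotone convergence of forms \cite[Section~VIII.3]{Kat66}.

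\begin{lem}\label{lem:resolvent}
Let $\lambda,\mu\ge\lambda_*$ be distinct, $t>0$, and $0\le f\in L^2(\Hs)$. Then
\[
  R^\lambda_tf-R^\mu_tf=(\mu-\lambda)\,R^\mu_t\big(x_d^{-\alpha}R^\lambda_tf\big).
\]
\end{lem}

\begin{proof}
By \eqref{eq:symmetry} it suffices to show, for $0\le g\in L^2(\Hs)$,
\begin{equation}\label{eq:weak}
  \int g\,R^\lambda_tf-\int f\,R^\mu_tg=(\mu-\lambda)\int x_d^{-\alpha}\,(R^\lambda_tf)(R^\mu_tg).
\end{equation}
For $\nu>\lambda_*$ and $\phi\in C_c^\infty(\Hs)$ we have
\begin{equation}\label{eq:forms}
  q_\nu[\phi]=q_{\lambda_*}[\phi]+(\nu-\lambda_*)\int x_d^{-\alpha}\phi^2,
\end{equation}
and both terms are nonnegative. Hence the operators $L_\nu$ with $\nu>\lambda_*$ share one form domain. It is contained in that of $L_{\lambda_*}$, and \eqref{eq:forms} extends to it. If $\lambda,\mu>\lambda_*$, both sides of \eqref{eq:weak} therefore equal $(q_\mu-q_\lambda)(R^\lambda_tf,R^\mu_tg)$.

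Since \eqref{eq:weak} is invariant under $(\lambda,f)\leftrightarrow(\mu,g)$, it remains to treat $\lambda=\lambda_*<\mu$. Let $u_\nu:=R^\nu_tf$. This function minimizes $J_\nu(\phi):=q_\nu[\phi]-2\int f\phi$, since $J_\nu(\phi)-J_\nu(u_\nu)=q_\nu[\phi-u_\nu]$. For $\nu>\lambda$ and $\phi\in C_c^\infty(\Hs)$ we have $J_\lambda(u_\nu)\le J_\nu(u_\nu)\le J_\nu(\phi)$, and so
\[
  t\|u_\nu-u_\lambda\|_2^2\le J_\lambda(u_\nu)-J_\lambda(u_\lambda)\le q_\lambda[\phi-u_\lambda]+(\nu-\lambda)\int x_d^{-\alpha}\phi^2 .
\]
As $q_\lambda[\phi-u_\lambda]$ can be made arbitrarily small, $u_\nu\to u_\lambda$ in $L^2$ as $\nu\downarrow\lambda$. By the case already proved, $u_\nu$ increases as $\nu$ decreases. Thus \eqref{eq:weak} for the pair $(\lambda,\mu)$ follows from \eqref{eq:weak} for $(\nu,\mu)$ by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reversed}]
The claim is trivial if $\lambda=\mu$ or $s=2$, so let $\lambda\ne\mu$ and $\theta:=s/2\in(0,1)$. Since $u\in\dom L_\lambda$, the spectral theorem gives Balakrishnan's formula
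\begin{equation}\label{eq:balakrishnan}
  L_\lambda^\theta u=\frac{\sin\pi\theta}\pi\int_0^\infty t^{\theta-1}\big(u-tR^\lambda_tu\big)\,dt,
\end{equation}
where the integral converges absolutely in $L^2$. The same holds for $L_\mu$. We subtract the two formulas and apply Lemma~\ref{lem:resolvent} to the positive and negative parts of $u$. This yields
\[
  |(L_\mu^\theta-L_\lambda^\theta)u|\le|\mu-\lambda|\int_0^\infty t^\theta\,R^\mu_t\big(x_d^{-\alpha}R^\lambda_t|u|\big)\,dt .
\]
The theorem now follows from Proposition~\ref{prop:K} with
\[
  \kappa=1-\theta,\qquad b=\alpha,\qquad\gamma=\alpha\theta-\frac1p,\qquad\delta=-\frac1p .
\]
The condition $\alpha<1+\sigma_\lambda+\sigma_\mu$ holds because $\sigma_\lambda$ and $\sigma_\mu$ are distinct and at least $\frac{\alpha-1}2$.
\end{proof}

\begin{rem}
The norms in Theorem~\ref{thm:main} are finite. Indeed, if $-1/p\in I_\lambda$, then Theorem~\ref{thm:key} with $\gamma=\delta$ and Lemma~\ref{lem:schur} show that $tR^\lambda_t$ is bounded on $L^p$, uniformly in $t$. For $u\in C_c^\infty(\Hs)$, the function $u-tR_t^\lambda u=R_t^\lambda L_\lambda u$ thus has $L^p$-norm $O(\min\{1,t^{-1}\})$. So \eqref{eq:balakrishnan} converges in $L^p$ as well.
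\end{rem}

\section{Proof of the generalized Hardy inequality (Theorem~\ref{thm:hardy})}\label{s:hardy}

We first note that $\ker L_\lambda=\{0\}$. As $t\to0$, the operators $tR_t^\lambda$ converge strongly to the orthogonal projection onto this kernel. On the other hand, each $\phi\in C_c^\infty(\Hs)$ is dominated by a multiple of any power of $x_d$, so \eqref{eq:key} with $\gamma<\delta$ shows that $tR^\lambda_t\phi\to0$ in $L^\infty_{\rm loc}(\Hs)$. Hence the projection vanishes.

Let $\theta:=s/2\in(0,1]$ and $f:=L_\lambda^\theta u$. For $E>0$ we have
\[
  \int_0^\infty\frac{t^{1-\theta}}{(t+E)^{2}}\,dt=\Gamma(\theta)\Gamma(2-\theta)\,E^{-\theta}.
\]
Since $\ker L_\lambda=\{0\}$, the spectral theorem shows that $\int_{1/n}^nt^{1-\theta}(R^\lambda_t)^2f\,dt$ converges in $L^2$ to $\Gamma(\theta)\Gamma(2-\theta)u$ as $n\to\infty$. Therefore
\[
  |u|\lesssim\int_0^\infty t^{1-\theta}\,R^\lambda_t\big(R^\lambda_t|f|\big)\,dt\qquad\text{a.e.\ in }\Hs.
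\]
Proposition~\ref{prop:K} with
\[
  \mu=\lambda,\qquad\kappa=\theta,\qquad b=0,\qquad\gamma=-\frac1p,\qquad\delta=\alpha\theta-\frac1p
\]
gives $\|x_d^{-\alpha\theta}u\|_p\lesssim\|f\|_p$. This proves Theorem~\ref{thm:hardy} and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
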